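# A direct proof of the critical threshold for the radial Euler–Monge–Ampère system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tadmor and Tan found the sharp threshold between global $H^s$ regularity and finite-time blow-up for radial solutions of the Euler–Monge–Ampère system. We give a short, self-contained proof for every dimension and every real $s>n/2$. We write the solution down and obtain its regularity from the chain rule. No local existence theory, continuation criterion, energy or commutator estimate, or nonlinear ODE analysis is used. We also correct two borderline points in the original statement.

## 1. Introduction

For $\kappa>0$, the pressureless Euler–Monge–Ampère system on $\mathbb R^n$ is

$$
\partial_t\rho+\nabla\!\cdot(\rho\mathbf u)=0,\qquad
\partial_t(\rho \mathbf u)+\nabla\!\cdot(\rho\,\mathbf u\otimes\mathbf u)=-\kappa\rho\nabla\phi,\qquad
\det(I-D^2\phi)=\rho. \tag{1}
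$$

We consider radial solutions: $\rho=\rho(r,t)$, $\mathbf u=u(r,t)\,x/r$ and $\phi=\phi(r,t)$, where $r=|x|$ and $\phi(0,t)=0$. Functions of $r$ are identified with radial functions on $\mathbb R^n$, and $H^s=H^s(\mathbb R^n)$. Put

$$
\mathbf U=\Big(\partial_ru,\ \frac ur,\ \partial_r^2\phi,\ \frac{\partial_r\phi}{r}\Big),\qquad
\mathbf U_0=\mathbf U|_{t=0}=(p_0,q_0,\mu_0,\nu_0).
$$

As in [TT], a solution is called *smooth* on a time interval if $\mathbf U$ is continuous there with values in $(H^s)^4$. At the lowest regularity $\rho$ need not be differentiable, so the two balance laws in (1) are understood in distributions.

**Theorem.** *Let $n\ge1$ and $s>n/2$. Take radial data with $\mathbf U_0\in (H^s)^4$ and $\rho_0=\det(I-D^2\phi_0)\ge0$. Consider the condition*

$$
u_0'(r)^2<\kappa\big(1-2\phi_0''(r)\big). \tag{2}
$$

**(a)** *If (2) holds for all $r\ge0$, then (1) has a global smooth solution with these data. It has period $2\pi/\sqrt\kappa$ in time. In particular, $\sup_{t\ge0}\|\mathbf U(t)\|_{H^s}<\infty$.*

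**(b)** *If (2) fails for some $r\ge0$, then there are a time $0<T_c<2\pi/\sqrt\kappa$, a smooth solution on $[0,T_c)$ with these data, and a particle path $r(t)=r(t;r_0)$ such that, as $t\uparrow T_c$,*

$$
r(t)\to r_c<\infty,\qquad
\partial_ru(r(t),t)\to-\infty,\qquad
\rho(r(t),t)\to\begin{cases}+\infty&\text{if }\rho_0(r_0)>0,\\ 0&\text{if }\rho_0(r_0)=0.\end{cases}
$$

This is Theorem 1.1 of Tadmor and Tan [TT], with the same data and the same regularity. Vacuum is allowed, and there is no smallness assumption. Periodicity and the bound on $T_c$ are additions. The wording differs from the arXiv text of [TT] in two other places, and Section 4 proves that both changes are necessary.

* In [TT], condition (2) is imposed only for $r>0$. This permits equality at the origin, in which case the solution blows up.
* In [TT], the limits in (b) are written at $(r_c,t)$, with $r_c=r(T_c;r_0)$, but are proved along the particle path, as here. If the radius is literally held fixed, the claim can fail. We also prove the fixed-radius version under a nondegeneracy condition.

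### Previous proofs

For $n=1$, system (1) is the Euler–Poisson system, and the threshold is due to Engelberg, Liu and Tadmor [ELT].

For general $n$, the proof in [TT, §§2–4] has two parts. First, the spectral dynamics of Liu and Tadmor leads to nonlinear ODEs for the components of $\mathbf U$, whose analysis gives an $L^\infty$ bound. Second, local well-posedness and a Beale–Kato–Majda type criterion turn that bound into an $H^s$ solution. This second part rests on energy estimates, the Kato–Ponce commutator estimate and the fractional Leibniz rule.

A second argument in [TT, §5] follows Brenier and Loeper [BL]. It assumes a solution with Lipschitz velocity and no vacuum, derives the explicit flow (3) below by pushforward arguments, and recovers (2). Existence and $H^s$ regularity still come from the energy method.

The only later treatment I know is Luan's [L]. It adds damping and recovers (2) by phase-plane analysis and by Lyapunov functions. It too uses an energy-based local theory and a continuation criterion.

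### What is new

Formula (3) and its link with (2) are due to [TT]. In one dimension the harmonic motion of particles goes back to Dawson [D], and explicit Lagrangian solutions were used to find sharp thresholds in [CCZ].

The contribution here is to obtain the *whole* theorem from that formula, by using it as the definition of the solution. The formula then needs no derivation, and the ingredients of the earlier proofs are replaced as follows.

| Task | Earlier proofs | This proof |
|---|---|---|
| Existence | local well-posedness and continuation | substitution into (1) |
| Threshold | spectral ODEs, or pushforward lemmas leading to (3) | minimum of a sinusoid |
| $H^s$ regularity | energy estimates, Kato–Ponce, Grönwall | chain rule |
| Blow-up | case analysis of a Riccati system | logarithmic derivative at a zero |

Transferring Sobolev regularity through the flow map is an idea of Ebin and Marsden [EM]. The lemma in Section 2 is a variant of the composition estimates in [IKT]. Those assume $X-\mathrm{id}\in H^{s+1}$, which may fail here because $\mathbf u_0$ need not lie in $L^2$. We therefore prove what we need.

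## 2. The chain rule in $H^s$

Fix $s>n/2$ and write $\|\cdot\|_\sigma$ for the $H^\sigma$ norm. Functions in $H^s$ are continuous, vanish at infinity, and satisfy $\|f\|_{L^\infty}\le C\|f\|_s$. We use two more textbook facts, whose short proofs are in the Appendix.

* **(S1)** $\|fg\|_\sigma\le C\|f\|_s\|g\|_\sigma$ for $0\le\sigma\le s$.
* **(S2)** If $F\in1+H^s$ and $\inf F>0$, then $1/F\in 1+H^s$, and $1/F$ depends continuously on $F$.

**Lemma.** *Let $X_t$, $0\le t\le T$, be $C^1$ diffeomorphisms of $\mathbb R^n$ fixing $0$, whose inverses $Y_t(y)$ are continuous in $(y,t)$. Suppose that $\|DX_t\|_{L^\infty}$ and $\|(DX_t)^{-1}-I\|_s$ are bounded in $t$. Then $(t,f)\mapsto f\circ Y_t$ is continuous from $[0,T]\times H^s$ to $H^s$.*

*Proof.* We claim that, uniformly in $t$,

$$
\|f\circ Y_t\|_\sigma\le C_\sigma\|f\|_\sigma\qquad(0\le\sigma\le s+1). \tag{$*$}
$$

The maps $X_t$ and $Y_t$ are uniformly Lipschitz. For $0\le\sigma<1$, the claim therefore follows by changing variables in the $L^2$ norm and, if $\sigma>0$, in

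$$
\|g\|_\sigma^2\simeq\|g\|_0^2+\iint\frac{|g(y)-g(y')|^2}{|y-y'|^{n+2\sigma}}\,dy\,dy'.
$$

For $1\le\sigma\le s+1$ we have

$$
\|g\|_\sigma\simeq\|g\|_0+\|Dg\|_{\sigma-1},\qquad D(f\circ Y_t)=\big(Df\,(DX_t)^{-1}\big)\circ Y_t .
$$

By (S1), the claim for $\sigma-1$ implies the claim for $\sigma$. This proves $(*)$.

If $f\in C_c^\infty$, then $t\mapsto f\circ Y_t$ is continuous in $L^2$, because the supports stay in a fixed ball. By $(*)$ it is bounded in $H^{s+1}$. It is thus continuous in $H^s$, by Hölder's inequality $\|g\|_s^{s+1}\le\|g\|_0\|g\|_{s+1}^{s}$. Density of $C_c^\infty$ and $(*)$ with $\sigma=s$ finish the proof. ∎

## 3. Proof of the Theorem

Using $\sqrt\kappa\,t$ as time and $u/\sqrt\kappa$ as velocity, we may assume $\kappa=1$. Dots denote time derivatives.

Since $\mathbf U_0$ is continuous, each of the profiles $w=u_0$ and $w=\phi_0'$ is $C^1$ on $[0,\infty)$ and vanishes at $0$. So the field $\mathbf w=w(r)\,x/r$ is $C^1$ on $\mathbb R^n$, with

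$$
D\mathbf w=\frac wr\,I+\Big(w'-\frac wr\Big)\frac{xx^\top}{r^2},\qquad D\mathbf w(0)=w'(0)I .
$$

### Step 1. The flow and the threshold

Define

$$
X_t(x)=x-(1-\cos t)\,\nabla\phi_0(x)+\sin t\;\mathbf u_0(x). \tag{3}
$$

Equivalently,

$$
X_t+\ddot X_t=\mathrm{id}-\nabla\phi_0,\qquad X_0=\mathrm{id},\qquad \dot X_0=\mathbf u_0. \tag{4}
$$

Write $X_t(x)=R(a,t)\,x/a$ with $a=|x|$. The symmetric matrix $DX_t$ has eigenvalue $J$ in the radial direction and $K$ in the other $n-1$ directions, where

$$
\begin{aligned}
J&=\partial_aR=1-(1-\cos t)\,\mu_0+\sin t\;p_0,\\
K&=R/a=1-(1-\cos t)\,\nu_0+\sin t\;q_0 .
\end{aligned} \tag{5}
$$

Let

$$
T_c=\inf\{t\ge0:\ J(a,t)=0\text{ for some }a\ge0\},\qquad \inf\emptyset=\infty .
$$

We have $J(a,0)=1$ and

$$
\min_tJ(a,t)=1-\mu_0-\sqrt{\mu_0^2+p_0^2}.
$$

This minimum is positive exactly when $p_0^2<1-2\mu_0$. Hence **$T_c=\infty$ if and only if (2) holds for all $r\ge0$.**

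As $a\to\infty$, $J\to1$ uniformly in $t$. So if $T_c$ is finite, the infimum is attained, and $0<T_c<2\pi$ because $J$ is $2\pi$-periodic and equals $1$ at $t=0$.

Fix $T<T_c$. By the same limit and compactness, $0<c\le J\le C$ on $[0,\infty)\times[0,T]$. The average $K(a,t)=\int_0^1J(\theta a,t)\,d\theta$ obeys the same bounds. Thus $R(\cdot,t)$ is an increasing bijection of $[0,\infty)$, and $X_t$ is a $C^1$ diffeomorphism. By the inverse function theorem, its inverse $Y_t(y)$ is $C^1$ in $(y,t)$.

### Step 2. The solution

For $0\le t<T_c$ define

$$
\mathbf u=\dot X_t\circ Y_t,\qquad
\nabla\phi=-\ddot X_t\circ Y_t,\qquad
\rho=\frac{\rho_0}{\det DX_t}\circ Y_t . \tag{6}
$$

The middle field is radial, so it is indeed the gradient of a unique radial $\phi$ with $\phi(0,t)=0$. By (4) these functions take the given initial values, and

$$
(\mathrm{id}-\nabla\phi)\circ X_t=\mathrm{id}-\nabla\phi_0 .
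$$

Taking Jacobian determinants gives $\det(I-D^2\phi)=\rho$.

For $\zeta\in C_c^\infty(\mathbb R^n)$, a change of variables gives

$$
\int\rho\,\zeta=\int\rho_0\,\zeta(X_t),\qquad \int\rho\,\mathbf u\,\zeta=\int\rho_0\,\dot X_t\,\zeta(X_t).
$$

Differentiating in $t$ and changing variables back,

$$
\frac d{dt}\int\rho\,\zeta=\int\rho\,\mathbf u\cdot\nabla\zeta,\qquad
\frac d{dt}\int\rho\,\mathbf u\,\zeta=\int\rho\,\mathbf u\,(\mathbf u\cdot\nabla\zeta)-\int\rho\,\zeta\,\nabla\phi .
$$

These are the two balance laws. So (6) solves (1), and its particle paths are $r(t;a)=R(a,t)$.

In terms of profiles, (6) says $u(R,t)=\dot R$ and $\partial_r\phi(R,t)=-\ddot R$. Differentiating these in $a$, or dividing them by $R$, we find

$$
\mathbf U\circ X_t=\Big(\frac{\dot J}J,\ \frac{\dot K}K,\ -\frac{\ddot J}J,\ -\frac{\ddot K}K\Big),\qquad\text{and also}\qquad
\rho\circ X_t=\frac{\rho_0}{JK^{n-1}} . \tag{7}
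$$

### Step 3. Regularity

By (5), the functions $J-1$, $K-1$ and their time derivatives are linear combinations of the components of $\mathbf U_0$, with coefficients continuous in $t$. So (7), (S1) and (S2) give

$$
\mathbf U\circ X_t\in C([0,T];(H^s)^4).
$$

To remove $X_t$ we check the hypotheses of the Lemma. Let $\mathbf w$ be $\mathbf u_0$ or $\nabla\phi_0$. Then $D\mathbf w$ is symmetric and lies in $L^2$, and

$$
\nabla\!\cdot\mathbf w=w'+(n-1)\,w/r\in H^s .
$$

Symmetry gives $\Delta\,\partial_i\mathbf w_j=\partial_i\partial_j(\nabla\!\cdot\mathbf w)$ in distributions. Hence $|\widehat{\partial_i\mathbf w_j}|\le|\widehat{\nabla\!\cdot\mathbf w}|$ almost everywhere, and $D\mathbf w\in H^s$.

It follows that $DX_t-I$ is bounded in $H^s$. Comparing eigenvalues shows that

$$
(DX_t)^{-1}=\frac{(J+K)\,I-DX_t}{JK},
$$

so $(DX_t)^{-1}-I$ is also bounded in $H^s$ on $[0,T]$, by (S1) and (S2). The Lemma now gives

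$$
\mathbf U\in C([0,T];(H^s)^4)\qquad\text{for every }T<T_c .
$$

If (2) holds everywhere, then $T_c=\infty$ and (6) is $2\pi$-periodic. This proves (a).

### Step 4. Blow-up

If (2) fails somewhere, then $T_c<2\pi$, and $J(r_0,T_c)=0$ for some $r_0\ge0$. Put $r(t)=R(r_0,t)$ and $r_c=R(r_0,T_c)$.

The function $J(r_0,\cdot)$ is analytic and not identically zero, so its zero at $T_c$ has a finite order $m\ge1$. By (7),

$$
\partial_ru(r(t),t)=\frac{\dot J(r_0,t)}{J(r_0,t)}=-\frac m{T_c-t}+O(1)\longrightarrow-\infty .
$$

At $a=r_0$, the quantity $JK^{n-1}$ is positive for $t<T_c$ and tends to $0$. By (7), $\rho(r(t),t)$ tends to $+\infty$ if $\rho_0(r_0)>0$, and is identically $0$ otherwise. This proves (b) and completes the proof. ∎

**Remark.** The fields $\mathbf u$ and $\nabla\phi$ in (6) are always $C^1$ in $(x,t)$. If $s>n/2+1$, so is $\rho$, and (1) holds classically. If the data are $C^\infty$, then so is (6).

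## 4. The two changes of wording are necessary

Nothing in this section is used in the proof above. We keep $\kappa=1$. For the examples to be counterexamples, we need to know that no other smooth solution exists.

**Proposition 1.** *Let $\rho_0>0$. If a smooth radial solution exists on $[0,T]$, then $T<T_c$ and the solution is (6).*

*Proof.* The functions $\rho$, $\mathbf u$, $D\mathbf u$ and $D^2\phi$ are continuous, and $D\mathbf u$ is bounded. So $\mathbf u$ has a flow $Z_t$ of radial diffeomorphisms, which is $C^1$ in $(x,t)$.

Test the balance laws with $\theta(t)\,\zeta(Z_t^{-1}(y))$, where $\theta\in C_c^\infty(0,T)$ and $\zeta\in C_c^\infty(\mathbb R^n)$. This function is $C^1$ with compact support, hence admissible by approximation. Since $\partial_t+\mathbf u\cdot\nabla$ annihilates $\zeta\circ Z_t^{-1}$, we obtain

$$
(\rho\circ Z_t)\det DZ_t=\rho_0,\qquad \rho_0\ddot Z_t=-\rho_0\,\nabla\phi\circ Z_t .
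$$

Write $(\mathrm{id}-\nabla\phi)(Z_t(x))=M(a,t)\,x/a$. By the first identity and the Monge–Ampère equation, this map has Jacobian determinant $\rho_0$. That is,

$$
\partial_a(M^n)=na^{n-1}\rho_0,\qquad M(0,t)=0.
$$

So $M^n$ is independent of $t$, and by continuity so is $M$. The second identity now shows that $Z_t$ solves (4). Thus $Z_t=X_t$, and (6) follows. Since $DZ_t$ is invertible, $J$ has no zero for $t\le T$, so $T<T_c$. ∎

**Example 1: the origin must be included in (a).** Take $\phi_0=0$, $\rho_0=1$ and $\mathbf u_0=-xe^{-|x|^2}$. Then

$$
u_0'(r)=(2r^2-1)e^{-r^2}\in(-1,\,2e^{-3/2}]\qquad\text{for }r>0,
$$

so (2) holds for every $r>0$. But $J(0,t)=K(0,t)=1-\sin t$. Hence $\rho(0,t)=(1-\sin t)^{-n}$ blows up at $t=\pi/2$. By Proposition 1 there is no global smooth solution.

**Example 2: the limit in (b) must in general follow the particle.** Write $b=a-1$. Choose $\mu_0,h\in C_c^\infty(0,\infty)$ such that

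* $\mu_0=\frac12-b^2$ and $h=1+\frac12b^2$ near $a=1$;
* $\mu_0<\frac12$ for $a\ne1$, and $\int_0^\infty\mu_0\,da=0$.

Let $\phi_0'(a)=\int_0^a\mu_0$ and $u_0=\varepsilon h$. Then $\mathbf U_0\in C_c^\infty$ and $\rho_0\ge2^{-n}$. The ratio $(h')^2/(1-2\mu_0)$ is bounded on $\{a\neq1\}$. So for small $\varepsilon>0$, condition (2) fails exactly at $a=1$. There $J(1,t)=\frac12(1+\cos t)$. Hence $T_c=\pi$, $r_0=1$ and $r_c=R(1,\pi)$.

Fix a radius $r$, and define $a(t)$ by $R(a(t),t)=r$. Since $R(\cdot,\pi)$ is strictly increasing, $a(t)$ converges as $t\uparrow\pi$ to the solution of $R(a,\pi)=r$. If $r\ne r_c$, then (7) shows that $\partial_ru(r,t)$ has a finite limit.

Now let $r=r_c$, and put $\tau=\pi-t$ and $b=a(t)-1\to0$. Since $\dot R(1,\pi)=-\varepsilon$,

$$
\int_{a(t)}^1J(a,t)\,da=R(1,t)-r_c=\varepsilon\tau+O(\tau^2).
$$

The integrand is positive and tends uniformly to $0$. So $b<0$ for small $\tau$, and $\tau=o(|b|)$. At the point $(a(t),t)$, formula (5) gives

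$$
\dot J=-\mu_0\sin\tau-\varepsilon b\cos\tau\sim\varepsilon|b|,
$$

$$
J=\tfrac12(1-\cos\tau)+(1+\cos\tau)\,b^2+\varepsilon b\sin\tau\sim2b^2 .
$$

Therefore $\partial_ru(r_c,t)\sim\varepsilon/(2|b|)\to+\infty$. At no fixed radius does $\partial_ru$ tend to $-\infty$.

This failure requires equality in (2), as the next statement shows.

**Proposition 2.** *In case (b), let $S=\{a\ge0: J(a,T_c)=0\}$.*

1. *If $p_0^2\ne1-2\mu_0$ at every point of $S$, then $\partial_ru(r_c,t)\to-\infty$ as $t\uparrow T_c$.*
2. *If $\rho_0>0$ on $S$, then $\rho(r_c,t)\to+\infty$ as $t\uparrow T_c$.*

*Proof.* Define $a(t)$ by $R(a(t),t)=r_c$. It is bounded, because $R\ge a/2$ for large $a$. Any limit point $a_*$ as $t\uparrow T_c$ satisfies $R(a_*,T_c)=R(r_0,T_c)$. Since $J(\cdot,T_c)\ge0$, this function vanishes on the closed interval between $a_*$ and $r_0$. So $a(t)$ approaches the compact set $S$, and $J(a(t),t)\to0^+$. With (7), this gives the second claim.

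On $S\times\{T_c\}$ we have $\dot J\le0$. By (5),

$$
\dot J^2+(J-1+\mu_0)^2=p_0^2+\mu_0^2,
$$

so there $\dot J^2=p_0^2-(1-2\mu_0)$. Under the hypothesis of the first claim, $\dot J<0$ on $S\times\{T_c\}$, and (7) gives that claim. ∎

## Appendix. Proofs of (S1) and (S2)

**(S1).** Let $\langle\xi\rangle=1+|\xi|$. Considering separately $|\xi|\le|\eta|$ and $|\xi|>|\eta|$, we get

$$
\langle\xi+\eta\rangle^\sigma\le2^\sigma\big(\langle\eta\rangle^\sigma+\langle\xi\rangle^s\langle\eta\rangle^{\sigma-s}\big).
$$

Young's convolution inequality then gives

$$
\|fg\|_\sigma\le C\big(\|\hat f\|_{L^1}\|g\|_\sigma+\|f\|_s\,\|\langle\cdot\rangle^{\sigma-s}\hat g\|_{L^1}\big).
$$

Since $\langle\cdot\rangle^{-s}\in L^2$, Cauchy–Schwarz bounds the two $L^1$ norms by $C\|f\|_s$ and $C\|g\|_\sigma$ respectively. ∎

**(S2).** We follow Newman's proof of Wiener's $1/f$ theorem [N]. By (S1), $\mathbb R\oplus H^s$ is a Banach algebra under an equivalent norm. Let $\inf F=2\delta$. Write $F=G-h$ with $G\in1+C_c^\infty$ and with $\|h\|_s$ so small that $G\ge\delta$ and $\|h^k\|_s=O((\delta/2)^k)$.

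Fix an integer $N\ge s$. The functions $G^{-k-1}-1$ are supported in a fixed compact set, and their derivatives of order at most $N$ are $O(k^N\delta^{-k})$. So their $H^s$ norms are $O(k^N\delta^{-k})$. Hence

$$
1/F=\sum_{k\ge0}h^kG^{-k-1}
$$

converges in $\mathbb R\oplus H^s$, with sum in $1+H^s$. Inversion is continuous in every Banach algebra. ∎
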